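\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}[lemma]{Question}
\newtheorem*{claim}{Claim}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}%
  \fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Rb}{\bar R}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ab}{\operatorname{ab}}
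\newcommand{\pf}{\noindent Proof: }
\newcommand{\fin}{\hfill$\square$\medskip}

\title{Abelian points on locally soluble curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Must a genus one curve over $\Q$ with points everywhere locally have a
point over $\Q^{\ab}$? When the index is a power of $2$, we find a point
over a real multiquadratic field: (i) whenever the Jacobian has root number
$-1$ and large $2$-adic image, and (ii) for each fixed index, for $100\%$
of Jacobians. We also obtain (iii) for every $n$, a genus one curve over
$\Q$ of index $2^n$ with an abelian point. The proofs use the recent
$2$-converse theorem for elliptic curves over $\Q$. There are versions over
any number field, assuming finiteness of Shafarevich-Tate groups.
\end{abstract}

\maketitle

\noindent Convention: A \emph{multiquadratic} extension is a compositum of
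finitely many quadratic extensions. A field \emph{splits} a class in
$H^1(K,E)$ if the corresponding genus one curve has a point over it.

\section{Introduction}

\noindent In \cite{Clark}, P.L. Clark constructed curves of genus one over
$\Q$ with no points over the maximal abelian extension $\Q^{\ab}$. The
obstruction in all of his examples is local, and he raised two problems
which local methods cannot reach. The first, prompted by D. Jetchev, asks
whether a genus one curve of given index with points everywhere locally
must have an abelian point \cite[Question 15]{Clark}. The second asks for
genus one curves over $\Q$ of infinitely many different indices which do
have abelian points \cite[Problem 14]{Clark}.

A locally soluble curve of index $2$ is a double cover of the line, so it
has quadratic points. In larger index the points supplied by geometry
generally have symmetric Galois groups. \c{C}iperiani and Wiles \cite{CW}
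found \emph{solvable} points on locally soluble curves over $\Q$ with
semistable Jacobian. These come from Heegner points over ring class
fields, which in general are not abelian over $\Q$. We know of no earlier
theorem giving abelian points on a general class of locally soluble curves
of any index greater than $2$.

Here we show that quadratic extensions are enough to split classes of
arbitrarily large $2$-power order. Recall that the locally soluble curves
with Jacobian $E$ are the elements of $\Sha(\Q,E)$, and that the index of
such a curve is its order in this group \cite{Cassels}. Call an elliptic
curve \emph{big} if the image of its $2$-adic Galois representation
contains $\SL_2(\Z_2)$.

\begin{thm}\label{ODDQ}
Let $E_{/\Q}$ be big, with root number $-1$. Then every element of
$\Sha(\Q,E)[2^\infty]$ is split by a totally real multiquadratic field.
\end{thm}

\begin{cor}
The same holds for every semistable $E_{/\Q}$ with root number $-1$ and
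$E(\Q)[2]=0$.
\end{cor}

\pf No cubic field is unramified outside $2$, so $E[2]$ is ramified at an
odd prime $\ell$. The reduction at $\ell$ is multiplicative and the
discriminant has odd valuation. Hence $\Gal(\Q(E[2])/\Q)\cong S_3$, and
$E$ is big by Lemma \ref{TATE} below. \fin

The condition on the root number can be replaced by the presence of enough
suitable primes of multiplicative reduction (Theorem \ref{EVEN}). This
gives a positive answer to the first problem, in each index $2^n$, for
almost all Jacobians.

\begin{thm}\label{ALMOST}
Fix $n\geq 1$. For $100\%$ of elliptic curves $E_{/\Q}$, ordered by naive
height, every element of $\Sha(\Q,E)[2^n]$ is split by a totally real
multiquadratic field.
\end{thm}

\noindent We also solve the second problem, in the form just stated.

\begin{thm}\label{INDEX}
For every $n\geq 1$ there is a genus one curve $C_{/\Q}$ of index $2^n$
with $C(\Q^{\ab})\neq\emptyset$.
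\end{thm}

\noindent Our only source of rational points is the following result.

\begin{thm}[OpenAI, {\cite[Theorem 1.1]{OA1}, \cite[Theorem 1.1]{OA2}}]
\label{CONVERSE}
If the $2^\infty$-Selmer group of an elliptic curve $E_{/\Q}$ has corank
$1$, then $E(\Q)$ has rank $1$ and $\Sha(\Q,E)$ is finite.
\end{thm}

\noindent The papers \cite{OA1,OA2} are recent preprints (see \cite{CTS}
for other Diophantine applications), and the four results above depend on
them. To isolate this dependence we work over any number field $K$, under
the hypothesis
\begin{itemize}
\item[(H)] every elliptic curve over $K$ of $2^\infty$-Selmer corank $1$
has rank $1$.
\end{itemize}
It holds for $K=\Q$ by Theorem \ref{CONVERSE}, and for any $K$ if
Shafarevich-Tate groups are finite.

The idea is as follows. The quadratic twists $E^\chi$ have different
$2^n$-torsion, but they become isomorphic over multiquadratic fields, where
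their Selmer classes can be compared. As $\chi$ runs over the characters of
a suitable group $G=(\Z/2)^d$, the Selmer group of $E^\chi$ is the kernel
of the value at $\chi$ of a single matrix with entries in the group ring of
$G$. Chebotarev's theorem lets us prescribe this matrix modulo $2$, but no
further. Ramsey's theorem makes up the difference. On a homogeneous set of
twisting primes, every element of the group ring becomes a polynomial in
the \emph{number} of primes used, and polynomial equations can be solved
$2$-adically. We thereby pass to a twist of corank one in which our class
has become a rational point, while keeping fixed the value of any
prescribed linear functional on it.

Several ingredients are borrowed. Twisting by primes whose Frobenius has
order $3$ on $E[2]$ is due to Mazur and Rubin \cite{MR10}. Proposition
\ref{VARY} is a group ring version of Morgan's computation of the change in
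the Cassels-Tate pairing under such twists \cite{Morgan}. Relations among
the $2^n$-Selmer classes of a cube of twists, and combinatorial selection
of the cube, go back to Smith \cite{Smith}, whose results are statistical
rather than about a given class. The description of Selmer groups by
isotropic subspaces and alternating matrices follows \cite{PR,BKLPR}.
Splitting a class by way of Selmer modules over group rings is the strategy
of \cite{CW}.

Sections 2 and 3 contain local and algebraic preliminaries, and the
theorems are proved in \S4. We do not settle Clark's question in full; what
remains is discussed in \S5.

\section{Local fields}

\noindent Let $K$ be a number field and $E_{/K}$ an elliptic curve, with
discriminant $\Delta$ and $2$-adic Tate module $T$. We identify $T/2^k$
with $E[2^k]$, so that reduction from $T/2^k$ to $T/2^j$ is multiplication
by $2^{k-j}$. A \emph{transvection} is an automorphism with matrix
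$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in some basis.
We fix a decomposition group $G_v\subset G_K$ at each place $v$. Three
kinds of primes will be used, none of them above $2$.

A prime $v\nmid 2$ of good reduction is \emph{silent} if its Frobenius has
order $3$ on $E[2]$.

\begin{lemma}\label{SILENT}
If $v$ is silent, then $E(K_v)$ is $2$-divisible, and $H^i(K_v,A)=0$ for
all $i$ and every finite module $A$ whose composition factors are all
isomorphic to $E[2]$.
\end{lemma}

\pf We have $\#E(K_v)/2E(K_v)=\#E(K_v)[2]=1$. For $A=E[2]$, use local
duality and the Euler characteristic formula. The general case follows by
induction. \fin

\begin{lemma}\label{UNIP}
Let $v\nmid2$ be a prime of good reduction whose Frobenius $\varphi$ is a
transvection on $T/2^N$, and put $V_v=H^1(K_v,T/2^N)$.

a) We have $V_v=U_v\oplus U_v'$, where $U_v$ is the unramified subgroup.
Both summands are free of rank one over $\Z/2^N$ and isotropic for the
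local Tate pairing, which is symmetric and perfect.

b) For every finite $\Z/2^N$-module $\Lambda$ with trivial action,
$H^1(K_v,T\otimes\Lambda)=V_v\otimes\Lambda$.
\end{lemma}

\pf Since $\det\varphi=1$, the norm of $v$ is $1$ modulo $2^N$. So for
$A=T\otimes\Lambda$, inflation-restriction gives
\[0\ra A/(\varphi-1)A\ra H^1(K_v,A)\ra A^{\varphi=1}\ra 0.\]
Both ends are isomorphic to $\Lambda$, naturally in $\Lambda$. Thus $V_v$
is free of rank two, and b) follows from the five lemma. Let
$T^+\subset T/2^N$ be the kernel of $\varphi-1$, which is also its image,
and let $U'_v$ be the image of $H^1(K_v,T^+)$ in $V_v$. Unramified classes
in $H^1(K_v,T^+)$ map to zero, so $U_v'$ is a complement to $U_v$. It is
isotropic because the Weil pairing vanishes on $T^+$. \fin

\begin{lemma}\label{TATE}
Suppose $\Gal(K(E[2])/K)\cong S_3$. Let $\ell\nmid2$ be a prime of
multiplicative reduction with $\ord_\ell\Delta$ odd.

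a) If $\chi$ is a quadratic character unramified at $\ell$, then $E^\chi$
is big.

b) Suppose the reduction is split. Then there is exactly one quadratic
extension $K'/K_\ell$ for which the norm $E(K')\ra E(K_\ell)$ is not
surjective. It is ramified, and the cokernel has order $2$.
\end{lemma}

\noindent We write $\alpha_\ell$ for the character of the extension in b).
\medskip

\pf a) Inertia at $\ell$ contains a transvection of $T_2E^\chi$. Some
conjugate of it has a different fixed line modulo $2$. In a basis adapted
to the two fixed lines, these are upper and lower unipotent matrices with
unit off-diagonal entries, so they generate $\SL_2(\Z_2)$ topologically.

b) With $q$ the Tate parameter, the cokernel is
$K_\ell^\times/q^{\Z}N(K'^\times)$. It has order $2$ if $q$ is a norm, and
is trivial otherwise. As $\ord_\ell q$ is odd, $q$ is a norm from exactly
one of the three quadratic extensions, and not from the unramified one.
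\fin

\section{Group rings}

\noindent All groups in this section are finite elementary abelian
$2$-groups. We extend characters linearly to group rings, and write $\eps$
for the trivial character. Given $G_0$ and integers $b\geq0$, $\nu\geq1$,
put
\begin{equation}\label{BLOCKS}
G=G_0\times\langle g_{j,i}: 1\leq j\leq b,\ 1\leq i\leq\nu\rangle
\cong G_0\times(\Z/2)^{b\nu},
\qquad \tau_j=\sum_{i=1}^\nu(1-g_{j,i}).
\end{equation}
Write $u\mapsto u^0$ for the map of group rings induced by the projection
$G\ra G_0$.

\begin{lemma}\label{RAMSEY}
Given $G_0$, $b$ and $N\geq2$, there is a $\nu$ with the following
property. Let $1\leq n\leq N$, and let $f,u_1,\dots,u_b\in\Z_2[G]$ satisfy
\[u_j\equiv u_j^0+\tau_j \pmod{2\Z_2[G]},\qquad
\eps(u_j)\equiv0\pmod{2^n}.\]
Then there is $f^*\in\Z_2[G_0]$ with $\eps(f^*)\equiv\eps(f)\pmod{2^n}$
such that every character $\psi$ of $G_0$ extends to a character $\chi$ of
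$G$ with
\[\chi(u_1)\equiv\dots\equiv\chi(u_b)\equiv0,\qquad
\chi(f)\equiv\psi(f^*)\pmod{2^N}.\]
\end{lemma}

\pf For a tuple $I=(I_1,\dots,I_b)$ of subsets of $\{1,\dots,\nu\}$, put
$t_I=\prod_j\prod_{i\in I_j}(1-g_{j,i})$ and $|I|=\sum_j|I_j|$. The $t_I$
form a basis of $\Z_2[G]$ over $\Z_2[G_0]$, and we may write
\[f=f^0+\sum_{|I|>0}f_It_I,\qquad
u_j=u_j^0+\tau_j+2\sum_{|I|>0}c_{j,I}t_I.\]
Colour each $I$ with $0<|I|<N$ by $(f_I,c_{1,I},\dots,c_{b,I})$ modulo
$2^N$. The number of colours does not depend on $\nu$. By the product Ramsey
theorem \cite[\S5.1]{GRS}, for $\nu$ large there are sets $B_1,\dots,B_b$
of size $2^N$ such that, when $I_j\subset B_j$ for all $j$, the colour of
$I$ depends only on $a=(|I_1|,\dots,|I_b|)$. Let $f_a,c_{j,a}\in\Z_2[G_0]$
represent these colours.

Choose subsets $J_j\subset B_j$ of sizes $x_j$. Extend $\psi$ to the
character $\chi$ which is $-1$ on $g_{j,i}$ exactly when $i\in J_j$. Then
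$\chi(t_I)=2^{|I|}$ if $I_j\subset J_j$ for all $j$, and $\chi(t_I)=0$
otherwise. Put $p_a(x)=\prod_j2^{a_j}\binom{x_j}{a_j}$. Modulo $2^N$, with
sums over $0<\sum a_j<N$, we get
\begin{equation}\label{POLY}
\chi(f)\equiv\psi\Big(f^0+\sum_af_ap_a(x)\Big),\qquad
\chi(u_j)\equiv\psi\Big(u_j^0+2x_j+2\sum_ac_{j,a}p_a(x)\Big).
\end{equation}
Since $\ord_2(k!)<k$ for $k\geq1$, each $p_a$ lies in $2\Z_2[x]$. It has no
constant term.

Embed $\Z_2[G_0]$ in the ring $\mathcal O$ of $\Z_2$-valued functions on
the characters of $G_0$. Its maximal ideal $\mm$ is spanned over $\Z_2$ by
$2$ and the elements $1-g$, so $\frac12\mm\subset\mathcal O$.

\begin{claim}
If $x\in\frac12\mm$ and $k\geq1$, then $2^k\binom xk\in\mm$.
\end{claim}

\noindent Indeed, the $x\in\mathcal O$ for which
$(1+2X)^x\in1+X\mm[[X]]$ form a closed additive subgroup. It contains $1$.
It also contains each idempotent $x=(1-g)/2$, for which
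$(1+2X)^x=1+(1-g)X$. This proves the claim.

Let $\mathcal X=\{x\in\frac12\mm:\eps(x)\equiv0\bmod 2^{n-1}\}$. By the
claim and the hypothesis on $\eps(u_j)$, the map
\[(x_j)_j\longmapsto\Big(-\tfrac12u_j^0-\sum_ac_{j,a}p_a(x)\Big)_j\]
sends $\mathcal X^b$ to itself. It is a contraction for the metric of
$\mathcal O^b$, so it has a fixed point $x^*\in\mathcal X^b$. Put
$f^*=f^0+\sum_af_ap_a(x^*)$. This lies in $\Z_2[G_0]$ by the claim, and
$\eps(p_a(x^*))\equiv0\pmod{2^n}$ for each $a$. Given $\psi$, choose the
$J_j$ with $|J_j|\equiv\psi(x_j^*)\pmod{2^N}$ and apply (\ref{POLY}). \fin

The next lemma is needed only for curves of even Selmer parity.

\begin{lemma}\label{SIGN}
Let $G_0=G_1\times\dots\times G_s$, where $s=2n-1$ and $G_i\cong(\Z/2)^2$.
Fix a nontrivial character $\alpha_i$ of each $G_i$. Call a character
$\psi$ of $G_0$ odd if $\psi|_{G_i}=\alpha_i$ for an odd number of $i$. If
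$f\in\Z_2[G_0]$ satisfies $\psi(f)\equiv0\pmod{2^{2s}}$ for all odd $\psi$,
then $\eps(f)\equiv0\pmod{2^n}$.
\end{lemma}

\pf The idempotents of $\Q_2[G_0]$ lie in $2^{-2s}\Z_2[G_0]$. So we may
subtract from $f$ its odd components, which does not change $\eps(f)$, and
assume that $\psi(f)=0$ for odd $\psi$. Let $w_i\in\Q_2[G_i]$ have value
$-1$ at $\alpha_i$ and $1$ at the other characters. Then
$w_1\cdots w_sf=f$.

Choose generators $g,g'$ of $G_i$ with $\alpha_i(g)=1$, $\alpha_i(g')=-1$.
Put $t=1-g$, $t'=1-g'$ and $w'=2w_i=2-2t'+tt'$. Then $(1,t,t',w')$ and
$(w',t,t'+w'-2,1)$ are bases of $\Z_2[G_i]$. Multiplication by $w_i$ takes
the first to the second, up to the factors $(\frac12,1,1,2)$. Expand $f$ in
the tensor product of the first bases. Since $w_1\cdots w_sf$ is integral,
a monomial with $k$ factors $1$ and $k'$ factors $w'$ has coefficient in
$2^{k-k'}\Z_2$. Now $\eps$ kills $t$ and $t'$, and $\eps(w')=2$. So only
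monomials with $k+k'=s$ contribute to $\eps(f)$, and each contributes a
multiple of $2^{\max(k,k')}$, hence of $2^n$. \fin

\section{Number fields}

\noindent In this section $E_{/K}$ is big. Fix a finite set $S_0$ of
places, and let $\Omega$ be the compositum of all quadratic extensions of
$K$ in which the places of $S_0$ split. For the theorems of \S1, take
$K=\Q$ and $S_0=\{\infty\}$.

Since $E(K)[2]=0$, we have $\Sel_{2^k}(E)=\Sel_{2^\infty}(E)[2^k]$. By
\cite{Cassels},
\begin{equation}\label{CASSELS}
\Sel_{2^\infty}(E)\cong(\Q_2/\Z_2)^c\oplus B\oplus B
\end{equation}
with $B$ finite. The same statements hold for all quadratic twists of $E$.
For Poitou-Tate duality we refer to \cite[I.4.10]{Milne} and
\cite[Theorem 2.3.4]{MR04}.

\subsection{Selmer groups with coefficients}

Fix $N\geq2$. Fix also a finite set $S$ of places containing $S_0$, the
places above $2$ and $\infty$, and the bad primes, and a subset
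$L\subset S\setminus S_0$ of finite primes not above $2$. Let
$Z\subset H^1(K,E[2])$ be the finite group of classes unramified outside
$S$.

\begin{lemma}\label{SIGMA}
There is a nonempty finite set $\Sigma$ of primes as in Lemma \ref{UNIP},
disjoint from $S$, such that $Z\ra\bigoplus_{v\in\Sigma}H^1(K_v,E[2])$ is
injective.
\end{lemma}

\pf Let $c$ be a cocycle with nonzero class. By Chebotarev's theorem it
suffices to find $\sigma\in G_K$, acting on $T$ as a transvection, with
$c(\sigma)\notin(\sigma-1)E[2]$. Suppose there is none.

Let $\rho$ act trivially on $T$. Comparing $\sigma$ with $\rho\sigma$ shows
that $c(\rho)\in(\sigma-1)E[2]$ for every transvection $\sigma$, so
$c(\rho)=0$. Thus the affine action $P\mapsto\sigma P+c(\sigma)$ on $E[2]$
factors through the image of $G_K$ in $\operatorname{Aut}T$, and each
transvection fixes an affine line. The fixed lines of the two standard
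generators of $\SL_2(\Z_2)$ meet. Their common point is the unique fixed
point of the normal subgroup $\SL_2(\Z_2)$, so it is fixed by $G_K$. Hence
$c$ is a coboundary, a contradiction. \fin

Fix such a $\Sigma$, and put $r=\#\Sigma$. Let $V$, $U$, $U'$ be the direct
sums over $\Sigma$ of $V_v$, $U_v$, $U_v'$, and let
$\langle\,,\rangle$ be the sum of the local pairings.

Call a multiquadratic extension $F/K$ \emph{admissible} if the places of
$(S\setminus L)\cup\Sigma$ split completely in $F$, and every prime outside
$L$ which ramifies in $F$ is silent. Then $F\subset\Omega$. Also
$\Gal(F(E[2])/F)\cong S_3$, because the primes of $\Sigma$ are inert in
$K(\sqrt\Delta)$. Put $G=\Gal(F/K)$ and $R=(\Z/2^N)[G]$.

For a finite $R$-module $\Lambda$, let $G_K$ act diagonally on
$T\otimes\Lambda$. Let $Y(\Lambda)$ be the group of classes in
$H^1(K,T\otimes\Lambda)$ which are:
\begin{itemize}
\item zero at each $v\in L$;
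\item in the image of $E(K_v)\otimes\Lambda$ at each $v\in S\setminus L$;
\item unramified at each $v\notin S\cup\Sigma$.
\end{itemize}
There is no condition at $\Sigma$. At a silent prime the local cohomology
vanishes. By Lemma \ref{UNIP}, restriction to $\Sigma$ gives a map
$\loc:Y(\Lambda)\ra V\otimes\Lambda$.

For a character $\chi$ of $G$ and $k\leq N$, write $Y_k(\chi)$ for
$Y(\Z/2^k(\chi))$. It is a subgroup of $H^1(K,E^\chi[2^k])$. The map
$R\ra\Z/2^k(\chi)$ induces $\chi_k:Y(R)\ra Y_k(\chi)$.

\begin{lemma}\label{LIFT}
a) If $\Lambda\ra\Lambda'$ is surjective, so is $Y(\Lambda)\ra Y(\Lambda')$.

b) The map $\loc$ is injective on $Y_k(\chi)$, with isotropic image. A
class $y\in Y_k(\chi)$ with $\loc y\in U/2^k$ lies in $\Sel_{2^k}(E^\chi)$.

c) If $L=\emptyset$, then $\loc Y_k(\chi)$ is its own orthogonal
complement, and every element of $\Sel_{2^k}(E^\chi)$ arises as in b).
\end{lemma}

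\pf a) We may assume that the kernel is $\F_2$. Let $y'\in Y(\Lambda')$.
Each local condition for $\Lambda$ surjects onto the one for $\Lambda'$; at
$\Sigma$ this is Lemma \ref{UNIP}. So the obstruction to lifting $y'$ is a
locally trivial class in $H^2(K,E[2])$. The group of such classes is dual
to the group of locally trivial classes in $H^1(K,E[2])$, which vanishes by
Lemma \ref{SIGMA}. So $y'$ has a lift $y\in H^1(K,T\otimes\Lambda)$.

At each $v\notin\Sigma$, the class $y$ differs from a class satisfying the
local condition by the image of some $c_v\in H^1(K_v,E[2])$, and we may
take $c_v=0$ for almost all $v$. We want a global class which equals $c_v$
for $v\in S$, and equals $c_v$ up to an unramified class for
$v\notin S\cup\Sigma$. By Poitou-Tate duality the obstruction is a
functional on $\ker(Z\ra V/2)=0$. Subtracting this global class from $y$
gives an element of $Y(\Lambda)$.

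b), c) An element of order $2$ in the kernel of $\loc$ comes from
$H^1(K,E[2])$, and then from $\ker(Z\ra V/2)=0$. Outside $\Sigma\cup L$ our
local conditions are the Kummer conditions for $E^\chi$, which are
self-dual. At $\Sigma$ the Kummer condition is $U/2^k$. The rest follows
from global reciprocity and Poitou-Tate duality. \fin

We will show that a class vanishes in $H^1(\Omega,E)$ by testing it against
every homomorphism $\xi:H^1(\Omega,E)\ra\Q/\Z$. For a character $\chi$ of
$G$ we have $E^\chi=E$ over $\Omega$, so $\xi$ can be applied to classes in
$H^1(K,E^\chi[2^k])$. Given $y\in Y(R)$, write its restriction to $\Omega$
as $\sum_gy_g\otimes g$ with $y_g\in H^1(\Omega,E[2^N])$. Put
$f_y=\sum_g2^N\xi(y_g)\,g\in R$. Then
\begin{equation}\label{XI}
\xi(\chi_k(y))=2^{-k}\chi(f_y)\quad\text{in }\Q/\Z .
\end{equation}

\subsection{Adjoining a square root}

A \emph{rescaling} over $R$ is an automorphism $D$ of $V\otimes R$ which,
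for each $v\in\Sigma$, multiplies $U_v\otimes R$ by a unit and
$U'_v\otimes R$ by its inverse. Rescalings preserve the pairing and the
submodule $U\otimes R$. So in Lemma \ref{LIFT} we may replace $\loc$ by
$\chi(D)\loc$. For $u,u'\in V/2$, let $u\wedge u'$ be the endomorphism
$x\mapsto\langle u,x\rangle u'+\langle u',x\rangle u$ of $V/2$.

\begin{prop}\label{VARY}
Let $F$ be admissible, let $D$ be a rescaling over $R$, and let
$\theta=u\wedge u'$. There is an admissible quadratic extension
$F'=F(\sqrt d)$, where $d\in K^\times$ is a square at every place of $S$,
with the following property. Write $\Gal(F'/K)=G\times\langle g\rangle$,
with $G$ fixing $\sqrt d$, and put $R'=R[\langle g\rangle]$ and $t=1-g$.
Then there is a rescaling $D'\equiv D\pmod t$ over $R'$ such that every
$y\in Y(R)$ has a lift $y'\in Y(R')$ with
\[D'\loc y'\equiv(1+t\theta)D\loc y\pmod 2.\]
\end{prop}

\pf Until the last step we work modulo $2$. Put $\Rb=\F_2[G]$ and
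$A=E[2]\otimes\Rb$. The Weil pairing extends to an $\Rb$-bilinear pairing
$e:A\times A\ra\Rb$. It is Galois invariant, for the trivial action on the
target, because $G$ has exponent $2$. Cup product gives $\Rb$-valued local
pairings $\langle\,,\rangle_v$. Put $Y=Y(\Rb)$, and define $Y^+\supset Y$
in the same way but with no condition at $L$. By Poitou-Tate duality,
\begin{equation}\label{PERP}
\loc Y=(\loc Y^+)^\perp\quad\text{in }V\otimes\Rb.
\end{equation}
Define $\Rb$-linear maps $\pi_v$ (for $v\in\Sigma$) and $\Theta$ from
$Y\otimes_{\Rb}Y^+$ to $\Rb$ by
\[\pi_v(y\otimes h)=\langle y,h\rangle_v,\qquad
\Theta(y\otimes h)=\langle\theta D\loc y,D\loc h\rangle,\]
and let $X=\bigcap_v\ker\pi_v$.

\medskip\noindent\emph{Step 1: a governing field.} Fix cocycles
representing the elements of $Y^+$. For each of the finitely many $x\in X$,
fix an expression $x=\sum y_i\otimes h_i$. The class of $\sum y_i\cup h_i$
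in $H^2(K,\F_2)\otimes\Rb$ is locally trivial everywhere, hence trivial.
Choose a cochain $\omega_x$ with $d\omega_x=\sum y_i\cup h_i$. Let $K_1/K$
be a finite Galois extension containing $F(E[2])$, through whose group all
these cochains factor.

Suppose $\sigma\in\Gal(K_1/K)$ has order $3$ on $E[2]$. Then $\sigma-1$ is
invertible on $A$. On $\langle\sigma\rangle$ we have $y_i=da_i$ with
$a_i=(\sigma-1)^{-1}y_i(\sigma)$, so $\omega_x+\sum a_i\cup h_i$ is a
homomorphism $\langle\sigma\rangle\ra\Rb$. Let $\eta_x(\sigma)$ be its
value at $\sigma$. Choose such an element $\sigma_0$ of odd order, in the
commutator subgroup of $\Gal(K_1/K)$. Then $\eta_x(\sigma_0)=0$ for all
$x$.

Shapiro's lemma embeds $Y^+$ in $H^1(F,E[2])$: restrict to $F$ and take the
coefficient of $1\in G$. The module $E[2]$ is absolutely irreducible for
$\Gal(F(E[2])/F)\cong S_3$, and $H^1(S_3,E[2])=0$. Hence evaluation maps
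$\Gal(K_1/F(E[2]))$ onto $\Hom(Y^+,E[2])=\Hom_{\Rb}(Y^+,A)$. So, with $P,Q$
a basis of $E[2]$, this group contains $\rho,\rho'$ such that
\[h(\rho)=P\otimes\langle u,D\loc h\rangle,\qquad
h(\rho')=Q\otimes\langle u',D\loc h\rangle\qquad(h\in Y^+).\]
Their commutator $\kappa$ acts trivially on $A$, and $h(\kappa)=0$ for all
$h$. The equation for $d\omega_x$ gives
\[\omega_x(\kappa)=\sum_i\big(e(y_i(\rho),h_i(\rho'))
+e(y_i(\rho'),h_i(\rho))\big)=\Theta(x)\]
and $\omega_x(\kappa\sigma_0)=\omega_x(\kappa)+\omega_x(\sigma_0)$.
Therefore $\sigma=\kappa\sigma_0$ satisfies
\begin{equation}\label{ETA}
\eta_x(\sigma)=\Theta(x)\qquad(x\in X).
\end{equation}

\noindent\emph{Step 2: the choice of $d$.} Let $S_1$ consist of
$S\cup\Sigma$ and the primes ramified in $K_1$. Since $\sigma$ lies in the
commutator subgroup, there is a prime $\qq\notin S_1$ with Frobenius
$\sigma$ (for a suitable choice of $G_\qq$) which splits in the ray class
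field of modulus $8\prod_{v\in S_1}v$. This prime is silent, and $\qq=(d)$
with $d$ a square at every place of $S_1$. So $F'=F(\sqrt d)$ is
admissible. Let $\delta:G_K\ra\F_2$ be the character of $K(\sqrt d)$. It is
ramified only at $\qq$.

\medskip\noindent\emph{Step 3: reciprocity.} By Lemma \ref{LIFT}, each
$y\in Y$ lifts to $Y(R'/2)$. Write a lift as a cocycle $y+ty^\flat$, where
$y^\flat$ is an $A$-valued cochain. The cocycle condition says that
$dy^\flat=\delta\cup y$. For $v\in S_1$, the character $\delta$ vanishes on
$G_v$, so $y^\flat|_{G_v}$ is a cocycle satisfying the local condition at
$v$. Two lifts of $y$ differ by an element of $tY$. By (\ref{PERP}), we
obtain a well-defined $\Rb$-linear map
\[\Psi:Y\otimes_{\Rb}Y^+\ra\Rb,\qquad
\Psi(y\otimes h)=\langle\loc y^\flat,\loc h\rangle.\]

We claim that $\Psi=\Theta$ on $X$. For $x=\sum y_i\otimes h_i\in X$, the
cochain
\[\gamma=\sum y_i^\flat\cup h_i+\delta\cup\omega_x\]
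is a $2$-cocycle, so its local invariants sum to zero. For $v\in S_1$ the
invariant is $\sum\langle y_i^\flat,h_i\rangle_v$. This vanishes for
$v\notin\Sigma$, and the places of $\Sigma$ contribute $\Psi(x)$. For
$v\notin S_1\cup\{\qq\}$, the cocycle $\gamma$ is inflated from the
unramified quotient of $G_v$, so its invariant is zero. On $G_\qq$, the
cochain $y_i^\flat+\delta\cup a_i$ is a cocycle, hence a coboundary by
Lemma \ref{SILENT}. So there $\gamma$ is cohomologous to
$\delta\cup(\omega_x+\sum a_i\cup h_i)$. This is the cup product of a
ramified quadratic character with an unramified homomorphism, and its
invariant is $\eta_x(\sigma)$. The claim now follows from (\ref{ETA}).

\medskip\noindent\emph{Step 4: adjusting the lift.} The ring $\Rb$ is
self-injective, so $\Psi-\Theta=\sum_vc_v\pi_v$ for some $c_v\in\Rb$. Let
$C$ be the endomorphism of $V\otimes\Rb$ which is $c_v$ on
$V_v\otimes\Rb$. By (\ref{PERP}), for each lift $y+ty^\flat$ there is
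$y''\in Y$ with
\[\loc y^\flat=(C+D^{-1}\theta D)\loc y+\loc y''.\]
Now let $y\in Y(R)$. Lift it to $Y(R')$, and apply the above to the
reduction of this lift modulo $2$. Subtract $t$ times a lift of $y''$ to
$Y(R')$. As $t^2=2t$, the result is a lift $y'$ of $y$ with
\[\loc y'\equiv(1+tC)D^{-1}(1+t\theta)D\loc y\pmod2.\]
Lift each $c_v$ to $R$, and let $D_1$ be the rescaling by the units
$1+tc_v$. Then $D_1\equiv1+tC\equiv(1+tC)^{-1}\pmod 2$, so $D'=DD_1$ works.
\fin

\begin{cor}\label{MANY}
Let $F_0$ be admissible, with group $G_0$ and ring $R_0$. Let
$\theta_1,\dots,\theta_b$ be of the form $u\wedge u'$ with $u,u'\in U'/2$,
and let $\nu\geq1$. Then there are an admissible $F\supset F_0$, with group
$G$ as in (\ref{BLOCKS}), and a rescaling $D$ over $R$ with $D^0=1$, such
that every $y\in Y(R_0)$ has a lift $\tilde y\in Y(R)$ with
\[D\loc\tilde y\equiv\Big(1+\sum_j\tau_j\theta_j\Big)\loc y\pmod2.\]
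The characters of $G$ which are trivial on $G_0$ are locally trivial at all
places of $S$.
\end{cor}

\pf Apply Proposition \ref{VARY} $\nu$ times to each $\theta_j$. Since $U'$
is isotropic, $\theta_j\theta_{j'}=0$ for all $j,j'$. \fin

\subsection{Curves of odd parity}

\begin{thm}\label{ODD}
Assume {\rm(H)}. If $E$ is big and $\dim\Sel_2(E)$ is odd, then $\Omega$
splits every element of $\Sha(K,E)[2^\infty]$.
\end{thm}

\noindent Over $\Q$, the parity of $\dim\Sel_2(E)$ is given by the root
number \cite{Monsky}, so this contains Theorem \ref{ODDQ}.

We first attach a matrix to $E$. Take $L=\emptyset$, and put
$m=\dim\Sel_2(E)$. Choose a basis $e_1,\dots,e_r$ of $U$ such that
$e_1,\dots,e_m$ reduce to a basis of $\loc\Sel_2(E)$. Let
$e_1^*,\dots,e_r^*$ be the dual basis of $U'$. Then $V=W\oplus W'$, where
\[W=\langle e_1,\dots,e_m,e^*_{m+1},\dots,e^*_r\rangle,\qquad
W'=\langle e^*_1,\dots,e^*_m,e_{m+1},\dots,e_r\rangle.\]
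The space $\loc Y_1(\eps)$ has dimension $r$ and meets $W'/2$ trivially.
Indeed, an element of the intersection is orthogonal to $e_1,\dots,e_m$, so
it lies in $U/2$, hence in $\loc\Sel_2(E)$, and hence is zero. By Lemma
\ref{LIFT}a) there are therefore $y_1,\dots,y_r\in Y_N(\eps)$ whose
localizations have as $W$-components the displayed basis of $W$.

More generally, suppose that $\tilde y_1,\dots,\tilde y_r\in Y(R)$ are such
that the $D\loc\tilde y_i$ have these $W$-components, for some rescaling
$D$. For $i,j\leq m$, let $\tilde M_{ij}\in R$ be the coefficient of
$e_j^*$ in $D\loc\tilde y_i$. For any $\chi$, the localizations of the
$\chi_k(\tilde y_i)$ span a free summand of rank $r$ of $V/2^k$. So these
classes form a basis of $Y_k(\chi)$. By Lemma \ref{LIFT} we get an
isomorphism
\begin{equation}\label{KER}
\{c\in(\Z/2^k)^m:c\,\chi(\tilde M)=0\}\stackrel{\sim}{\longrightarrow}
\Sel_{2^k}(E^\chi),\qquad c\mapsto\sum_{i\leq m}c_i\,\chi_k(\tilde y_i).
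\end{equation}
Isotropy says that $\chi(\tilde M)$ is skew-symmetric modulo $2^N$. In
particular its diagonal vanishes modulo $2^{N-1}$.

Taking $F=K$ and $\tilde y_i=y_i$, we get a matrix over $\Z/2^N$. Let $M$
be an alternating matrix over $\Z_2$ which lifts its entries above the
diagonal. By (\ref{KER}) with $k=1$, we have $M\equiv0\pmod2$.

\begin{prop}\label{STEER}
Let $1\leq n<N$, let $M^*$ be an alternating matrix over $\Z_2$ with
$M^*\equiv M\pmod{2^n}$, and let $\xi:H^1(\Omega,E)\ra\Q/\Z$ be a
homomorphism. Then there are an admissible $F$, classes $\tilde y_i$ as
above, and a character $\chi$ of $G$ such that
\[\chi(\tilde M)\equiv M^*\pmod{2^{N-1}},\qquad
\xi(\chi_n(\tilde y_1))=\xi(y_1\bmod2^n).\]
\end{prop}

\pf Apply Corollary \ref{MANY} with $F_0=K$, with the endomorphisms
$\theta_{ij}=e_i^*\wedge e_j^*$ for $1\leq i<j\leq m$, and with $\nu$ from
Lemma \ref{RAMSEY}. We get lifts $\tilde y_i$ of the $y_i$. The
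$\theta_{ij}$ take values in $W'/2$. So the matrix of $W$-components of the
$D\loc\tilde y_i$ is the identity modulo $2$, and its image under $\eps$ is
the identity. Multiplying by its inverse, we may assume that it is the
identity. This changes neither the $\tilde y_i$ modulo $2$ nor their images
$y_i$.

For $i\leq m$ and $l\leq r$, the pairing $\langle e_i^*,\loc y_l\rangle$ is
$1$ if $i=l$ and $0$ otherwise. Hence
$\tilde M_{ij}\equiv M_{ij}+\tau_{ij}\pmod2$ for $i<j$, where $\tau_{ij}$
is the element (\ref{BLOCKS}) belonging to $\theta_{ij}$. Apply Lemma
\ref{RAMSEY}, with $G_0$ trivial, to lifts of
$u_{ij}=\tilde M_{ij}-M^*_{ij}$ and of $f=f_{\tilde y_1}$. It gives $\chi$
with $\chi(\tilde M_{ij})\equiv M^*_{ij}\pmod{2^N}$ for $i<j$, and with
$\chi(f)\equiv\eps(f)\pmod{2^n}$. Skew-symmetry and (\ref{XI}) finish the
proof. \fin

\noindent Proof of Theorem \ref{ODD}: Let $z\in\Sel_{2^\infty}(E)$ have
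order $2^n>1$, and regard it as an element of $\Sel_{2^n}(E)$. It suffices
to show that $\xi(z)=0$ for every $\xi$. Take $N=2n+1$. The reduction of
$z$ modulo $2$ is $2^{n-1}z\neq0$, so we may choose the basis of $U$ with
$e_1\equiv\loc z\pmod{2^n}$. Then $z=y_1\bmod2^n$, and the first row of $M$
vanishes modulo $2^n$.

Define $M^*$ as follows. Replace the first row and column of $M$ by zero.
The remaining block has even size $m-1$, so after a change of basis it is a
direct sum of blocks
$\left(\begin{smallmatrix}0&a\\-a&0\end{smallmatrix}\right)$. Replace each
$a$ which is divisible by $2^n$ by $2^n$, and change the basis back. Then
$M^*\equiv M\pmod{2^n}$. The kernel of $M^*$ modulo $2^{2n}$ is the direct
sum of $(\Z/2^{2n})(1,0,\dots,0)$ and a group killed by $2^n$.

Take $\chi$ from Proposition \ref{STEER}. By (\ref{KER}), this kernel is
$\Sel_{2^{2n}}(E^\chi)$. So in the decomposition (\ref{CASSELS}) for
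$E^\chi$ we have $c=1$ and $2^nB=0$. In $\Sel_{2^\infty}(E^\chi)$ we have
\[\chi_n(\tilde y_1)=2^n\,\chi_{2n}(\tilde y_1),\]
so $\chi_n(\tilde y_1)$ lies in the maximal divisible subgroup. By (H),
that subgroup is $E^\chi(K)\otimes\Q_2/\Z_2$, which maps to zero in
$H^1(K,E^\chi)$. Therefore $\xi(z)=\xi(\chi_n(\tilde y_1))=0$. \fin

\subsection{The proof of Theorem \ref{INDEX}}

Let $E$ be the curve $y^2+y=x^3-7x+6$ over $\Q$. It has discriminant
$5077$, trivial torsion, rank $3$ and root number $-1$. So it is big, and
$m$ is odd and at least $3$. Take $N=n+2$. Let $M^*$ be the direct sum of a
zero block of size one and $(m-1)/2$ blocks
$\left(\begin{smallmatrix}0&2^n\\-2^n&0\end{smallmatrix}\right)$. Since
$M^*\equiv M\equiv0\pmod2$, Proposition \ref{STEER} gives a twist with
\[\Sel_{2^{n+1}}(E^\chi)\cong\Z/2^{n+1}\oplus(\Z/2^n)^{m-1}.\]
By (\ref{CASSELS}) and (H), $\Sha(\Q,E^\chi)[2^\infty]\cong(\Z/2^n)^{m-1}$.
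The character $\chi$ is unramified at $5077$, so $E^\chi$ is big. An
element of order $2^n$ has index $2^n$ \cite{Cassels}, and it has an
abelian point by Theorem \ref{ODD}. \fin

\subsection{Curves of even parity}

\begin{thm}\label{EVEN}
Assume {\rm(H)}, and let $E$ be big. Let $z\in\Sel_{2^n}(E)$ have order
$2^n>1$. Suppose there are $2n$ primes $\ell\notin S_0$, not above $2$, at
which $E$ has split multiplicative reduction, $\ord_\ell\Delta$ is odd, and
$z$ vanishes in $H^1(K_\ell,E[2^n])$. Then $\Omega$ splits the image of $z$
in $\Sha(K,E)$.
\end{thm}

\pf By Theorem \ref{ODD} we may assume that $\dim\Sel_2(E)$ is even. Let
$L=\{\ell_0,\dots,\ell_s\}$ be the given set of primes, so that $s=2n-1$.
Take $N=2s+1$, and fix $\xi$.

\medskip\noindent\emph{Step 1: the field $F_0$.} Let $\psi_i$ be a
character of $K_{\ell_i}^\times$ of order at most $2$, for $1\leq i\leq s$.
As $\ord_{\ell_0}\Delta$ is odd, there is an unramified such character
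$\psi_0$ of $K_{\ell_0}^\times$ with $\prod_{i=0}^s\psi_i(\Delta)=1$. Let
$\Gamma\subset K^\times/K^{\times2}$ be the finite group of classes with
even valuation outside $S\cup\Sigma$. The character $\prod\psi_i$ of
$\Gamma$ is an element of $\Gal(K(\sqrt\Gamma)/K)$ fixing $\sqrt\Delta$.
Since $K(\sqrt\Gamma)\cap K(E[2])=K(\sqrt\Delta)$, it is the Frobenius of a
silent prime $\qq\notin S\cup\Sigma$. The product of the $\psi_i$ and a
ramified quadratic character at $\qq$ is then trivial on $\Gamma$. By
Poitou-Tate duality for $\Z/2$, there is a global quadratic character which
equals $\psi_i$ at each $\ell_i$, is trivial at $(S\setminus L)\cup\Sigma$,
and is unramified elsewhere except at $\qq$.

Do this for a basis of the group of tuples $(\psi_1,\dots,\psi_s)$. We get
an admissible $F_0$, unramified at $\ell_0$, whose group is
$G_0=\prod_{i=1}^sK_{\ell_i}^\times/K_{\ell_i}^{\times2}$. Define odd
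characters of $G_0$ as in Lemma \ref{SIGN}, using the characters
$\alpha_{\ell_i}$ of Lemma \ref{TATE}.

\medskip\noindent\emph{Step 2: carrying $z$ to the twists.} By hypothesis
$z\in Y_n(\eps)$. Lift it to $y\in Y(R_0)$. Choose dual bases $e_j$ and
$e_j^*$ of $U$ and $U'$ with $e_1\equiv\loc z\pmod{2^n}$. The coefficient
of $e_1$ in $\loc y$ is a unit whose image under $\eps$ is $1$ modulo
$2^n$. Dividing by it, we may assume that it is $1$.

Apply Corollary \ref{MANY} with $\theta_j=e_1^*\wedge e_j^*$ for
$2\leq j\leq r$, and with $\nu$ from Lemma \ref{RAMSEY}. Write
\[D\loc\tilde y=\sum_{j=1}^r(a_je_j+u_je_j^*).\]
Then $a_1$ is a unit. For $j\geq2$ we have $u_j\equiv u_j^0+\tau_j\pmod2$
and $\eps(u_j)\equiv0\pmod{2^n}$. Lemma \ref{RAMSEY}, applied to lifts of
$u_2,\dots,u_r$ and $f=f_{\tilde y}$, gives $f^*\in\Z_2[G_0]$ and an
extension $\chi$ of each character $\psi$ of $G_0$. For this $\chi$ we have
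$\chi(u_j)=0$ for $j\geq2$. Isotropy then gives $2\chi(a_1)\chi(u_1)=0$, so
$\chi(u_1)\equiv0\pmod{2^{N-1}}$. By Lemma \ref{LIFT}b),
\[\chi_{N-1}(\tilde y)\in\Sel_{2^{N-1}}(E^\chi).\]

\noindent\emph{Step 3: parity.} Kramer's formula
(\cite{Kramer}; see \cite[Theorem 2.7]{MR10}) states that
\[\dim\Sel_2(E^\chi)\equiv\dim\Sel_2(E)
+\sum_v\dim E(K_v)/\mathcal N_v\pmod2,\]
where $\mathcal N_v$ is the group of norms from the extension of $K_v$ cut
out by $\chi$. The term at $v$ vanishes if $\chi$ is trivial at $v$, if $v$
is a good prime unramified for $\chi$, or if $v$ is silent. Only the primes
of $L$ remain, and there $\chi$ agrees with $\psi$. So by Lemma \ref{TATE},
if $\psi$ is odd then $\dim\Sel_2(E^\chi)$ is odd. Moreover $E^\chi$ is
big, because $\chi$ is unramified at $\ell_0$.

For odd $\psi$, Theorem \ref{ODD} applied to $E^\chi$ now gives
$\xi(\chi_{N-1}(\tilde y))=0$. By (\ref{XI}),
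$\psi(f^*)\equiv\chi(f)\equiv0\pmod{2^{2s}}$. By Lemma \ref{SIGN},
$\eps(f)\equiv\eps(f^*)\equiv0\pmod{2^n}$. Since $z=\eps_n(\tilde y)$, this
says that $\xi(z)=0$. \fin

\subsection{The proof of Theorem \ref{ALMOST}}

Curves with a rational point of order $2$ have density zero, and we discard
them. Call a prime $\ell>3$ \emph{useful} for $\beta\in\Sel_2(E)$ if
$\ell\equiv3\pmod4$, the reduction at $\ell$ is split multiplicative with
$\ord_\ell\Delta=1$, and $\beta$ vanishes in $H^1(\Q_\ell,E[2])$. If there
is a useful prime then $\Delta$ is not a square, so $E$ is big by Lemma
\ref{TATE}.

For a useful prime, $E(\Q_\ell)\cong\Z_\ell^\times$, so $E(\Q_\ell)/2^k$
has order $2$ for all $k\geq1$. Hence a class $z\in\Sel_{2^k}(E)$ with
$2^{k-1}z=\beta$ vanishes in $H^1(\Q_\ell,E[2^k])$. By Theorem \ref{EVEN},
it suffices to show that for $100\%$ of curves, every nonzero
$\beta\in\Sel_2(E)$ has at least $2n$ useful primes.

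We use two results from Bhargava and Shankar \cite{BS}. First
\cite[\S3.1]{BS}, for $E:y^2=x^3+Ax+B$ with $E(\Q)[2]=0$, each nonzero
$\beta\in\Sel_2(E)$ is represented by an irreducible integral binary
quartic form $g$ with invariants $I=-2^4\cdot3A$ and $J=-2^6\cdot27B$. The
roots of $g$ form the $E[2]$-torsor $\beta$. Second
\cite[Theorems 2.1 and 2.11]{BS}, the number of
$\operatorname{GL}_2(\Z)$-classes of irreducible integral quartics of
height less than $X$ is asymptotic to a constant times $X^{5/6}$. Imposing
finitely many invariant congruence conditions multiplies this constant by
their density.

For $\ell\equiv3\pmod4$ with $\ell>3$, let $\mathcal C_\ell$ be the set of
integral quartics $g$ such that $\ell$ exactly divides the discriminant,
$g$ modulo $\ell$ is a product of linear forms over $\F_\ell$, and the
Jacobian of $y^2=g$ has split multiplicative reduction. This is an
invariant condition modulo $\ell^2$. The reduction of such a $g$ is
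$c\,l_1^2l_2l_3$, with $l_1,l_2,l_3$ pairwise non-proportional. So $g$ has
a root over $\Q_\ell$, and $\ell$ is useful for any $\beta$ represented by
$g$.

There are $(\ell-1)^2\ell(\ell+1)/2$ reductions of this shape. The
discriminant hypersurface is smooth at each of them, so a proportion
$1-1/\ell$ of the lifts have discriminant exactly divisible by $\ell$.
Replacing $g$ by $-g$ twists the Jacobian by $-1$, which exchanges split
and nonsplit reduction. Thus the density of $\mathcal C_\ell$ is asymptotic
to $1/(4\ell)$.

These conditions are independent, and the sum of their densities diverges.
So for any $\epsilon>0$ there is a finite set $\mathcal P$ of primes such
that the quartics lying in fewer than $2n$ of the sets $\mathcal C_\ell$,
$\ell\in\mathcal P$, have density less than $\epsilon$. Every exceptional
curve gives such a quartic, and the quartic determines the curve. Hence for
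$X$ large there are $O(\epsilon X^{5/6})$ exceptional curves of height less
than $X$, with an absolute implied constant. The number of all curves of
height less than $X$ is asymptotic to a positive constant times $X^{5/6}$.
Letting $\epsilon\ra0$ completes the proof. \fin

\section{Some final remarks}

\subsection{Capitulation}
Gras \cite{Gras} and Kurihara \cite{Kurihara} showed that ideal classes of
totally real fields become principal after composition with real abelian
fields. Theorem \ref{ODD} is an analogue for $\Sha$ at the prime $2$. The
field $F$ in its proof does not depend on $\xi$, and the argument works
with $F$ in place of $\Omega$. So a class of order $2^n$ has a
multiquadratic splitting field of degree bounded in terms of $n$ and
$\dim\Sel_2(E)$ alone. The bound is enormous, since it involves a Ramsey
number.

\subsection{The remaining curves}
All of our rational points lie on twists of rank one. For a curve of even
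parity, reaching these twists cost us $2n$ multiplicative primes for a
class of order $2^n$. We expect that an even curve with few bad primes
requires twists of rank at least two, about which Theorem \ref{CONVERSE}
says nothing. Curves with a rational point of order $2$ are excluded for a
different reason: they have no silent primes.

\begin{ques}
Is every element of $\Sha(\Q,E)[2^\infty]$, for every $E_{/\Q}$, split by a
multiquadratic field?
\end{ques}

\subsection{Odd index}
Let $p$ be an odd prime with $E(\Q)[p]=0$, and suppose that an element of
order $p$ in $\Sha(\Q,E)$ has an abelian splitting field. Then it is split
by an abelian $p$-extension $F$, so $H^1(\Gal(F/\Q),E(F))\neq0$. As $E(F)$
has no $p$-torsion, its rank must exceed that of $E(\Q)$. By Kato's theorem
\cite[Corollary 14.3]{Kato}, $L(E,\chi,1)=0$ for some nontrivial Dirichlet
character $\chi$ of $p$-power order. No root number forces such a zero, and
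for $p\geq7$ these zeros are predicted to be very rare \cite{DFK}. So we do
not expect our theorems to have analogues in large prime index.

\begin{thebibliography}{99}

\bibitem{BKLPR} M. Bhargava, D. Kane, H. Lenstra, B. Poonen and E. Rains,
\emph{Modeling the distribution of ranks, Selmer groups, and
Shafarevich-Tate groups of elliptic curves}, Camb. J. Math. 3 (2015),
275-321.

\bibitem{BS} M. Bhargava and A. Shankar, \emph{Binary quartic forms having
bounded invariants, and the boundedness of the average rank of elliptic
curves}, Ann. of Math. 181 (2015), 191-242.

\bibitem{Cassels} J.W.S. Cassels, \emph{Arithmetic on curves of genus 1.
IV. Proof of the Hauptvermutung}, J. Reine Angew. Math. 211 (1962), 95-112.

\bibitem{CW} M. \c{C}iperiani and A. Wiles, \emph{Solvable points on genus
one curves}, Duke Math. J. 142 (2008), 381-464.

\bibitem{Clark} P.L. Clark, \emph{Abelian points on algebraic curves},
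arXiv preprint, April 2006.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov, \emph{Hasse
principles from BSD for small Selmer corank}, arXiv:2612.02859.

\bibitem{DFK} C. David, J. Fearnley and H. Kisilevsky, \emph{Vanishing of
$L$-functions of elliptic curves over number fields}, London Math. Soc.
Lecture Note Ser. 341 (2007), 247-259.

\bibitem{GRS} R. Graham, B. Rothschild and J. Spencer, \emph{Ramsey
Theory}, 2nd edition, Wiley, 1990.

\bibitem{Gras} G. Gras, \emph{Principalisation d'id\'eaux par extensions
absolument ab\'eliennes}, J. Number Theory 62 (1997), 403-421.

\bibitem{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta
functions of modular forms}, Ast\'erisque 295 (2004), 117-290.

\bibitem{Kramer} K. Kramer, \emph{Arithmetic of elliptic curves upon
quadratic extension}, Trans. Amer. Math. Soc. 264 (1981), 121-135.

\bibitem{Kurihara} M. Kurihara, \emph{On the ideal class groups of the
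maximal real subfields of number fields with all roots of unity}, J. Eur.
Math. Soc. 1 (1999), 35-49.

\bibitem{MR04} B. Mazur and K. Rubin, \emph{Kolyvagin systems}, Mem. Amer.
Math. Soc. 168 (2004), no. 799.

\bibitem{MR10} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic
curves and Hilbert's tenth problem}, Invent. Math. 181 (2010), 541-575.

\bibitem{Milne} J. Milne, \emph{Arithmetic Duality Theorems}, Academic
Press, 1986.

\bibitem{Monsky} P. Monsky, \emph{Generalizing the Birch-Stephens theorem.
I. Modular curves}, Math. Z. 221 (1996), 415-420.

\bibitem{Morgan} A. Morgan, \emph{Hasse principle for Kummer varieties in
the case of generic $2$-torsion}, arXiv:2309.02374.

\bibitem{OA1} OpenAI, \emph{Goldfeld's analytic density conjecture and the
$2$-converse for elliptic curves}, preprint, September 2026,
github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{The Selmer converse for elliptic curves at
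every prime}, preprint, September 2026, github.com/openai/math.

\bibitem{PR} B. Poonen and E. Rains, \emph{Random maximal isotropic
subspaces and Selmer groups}, J. Amer. Math. Soc. 25 (2012), 245-269.

\bibitem{Smith} A. Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class
groups, and Goldfeld's conjecture}, arXiv:1702.02325.

\end{thebibliography}
\end{document}
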